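\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}

\begin{document}

\title[Local densities at finite level and with level structure]{Local densities of ramified hermitian lattices at every finite level and with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
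Let $E/F$ be a ramified separable quadratic extension of non-archimedean local fields. The local density of a hermitian lattice is the limit of the normalized orders of its unitary groups modulo $\varpi^N$. Cho computed this limit when $F$ is unramified over $\mathbb Q_2$. We give a closed formula for every term of the sequence, for every lattice and every $E/F$. The formula also allows a level structure, so it covers principal congruence subgroups, discriminant kernels, and stabilizers of lattice cosets and of lattice chains. We also find the exact $N$ at which the sequence becomes constant, and the number of solutions that lift from one level to another.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mass of a genus of hermitian lattices is assembled from local densities, and each of these is the limit of a sequence of finite counts. Let $E/F$ be a ramified separable quadratic extension of non-archimedean local fields, with rings of integers $B\supset A$, uniformizers $\pi$ and $\varpi$, and residue field of order $q$. For an integral hermitian $B$-lattice $(L,h)$ of rank $n$, let $\underline G'(A/\varpi^N)$ be the group of automorphisms of $L/\varpi^NL$ preserving $h$ modulo $\varpi^N$. The local density is
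\begin{equation}\label{limit}
\beta_L=\lim_{N\to\infty}q^{-Nn^2}\,\#\underline G'(A/\varpi^N).
\end{equation}

This limit was found by Gan and Yu \cite{GY} for odd $q$, and by Cho \cite{C1}, \cite[Theorem 5.2]{C2} for $F$ unramified over $\mathbb Q_2$. For other dyadic fields there are a uniform construction of smooth models \cite{C3} and a procedure comparing local factors along a chain of lattices \cite{K}. For quadratic lattices, Cho, Lee and Lee \cite{CLL} recently obtained a closed formula over all finite extensions of $\mathbb Q_2$. These works concern the limit and not the individual terms. For nondegenerate forms over finite local rings in which $2$ is a unit, orders of unitary groups are computed in \cite{CHQS,CS}. For quadratic lattices over $\mathbb Z_p$, see \cite{BV}.

We compute every term of \eqref{limit}, with no hypothesis on $E/F$, $L$ or $N\ge1$. Let $\pi^{t+1}B$ be the different, and normalize the valuation by $v(\pi)=1$. Write $L^\perp/L\cong\bigoplus_a B/\pi^{m_a}$ with $m_1\le\dots\le m_n$, and put $m_a'=\min(m_a,2N)$. Let $n(A_i)$ be the norm ideal of $A_i=\{y\in L:h(L,y)\subset\pi^iB\}$, and put
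\[
\gamma(i)=\min\{t,\ 2N-i,\ v(n(A_i))-i\}\qquad(i\in\mathbb Z,\ i\le 2N).
\]
Then
\begin{equation}\label{intro}
\#\underline G'(A/\varpi^N)=q^{Nn^2+e}\;2^{\beta}\prod_{i\le 2N}\delta_i,\qquad
e=\sum_{a=1}^n\Big((n-a)m_a'+\Big\lceil\frac{m_a'+\gamma(m_a')}2\Big\rceil\Big).
\end{equation}
Here $\beta$ counts the $i<2N$ with $\gamma(i-1)<\gamma(i)=\gamma(i+1)$, and the $\delta_i$ are the explicit factors of Definition \ref{factors}, which come from finite classical groups.

Our main result, Theorem \ref{main}, gives a formula of the same shape for the subgroup cut out by a \emph{level structure}. For example, one may require that $g$ act trivially on $L/M$, where $M$ is any sublattice of finite index, or that $g$ preserve any given flag in $L/\pi L$. Neither $M$ nor the flag has to be compatible with $h$ or with a Jordan splitting. This yields the factors at all ramified primes in the mass formulas for lattice cosets, principal congruence subgroups and discriminant kernels (Corollary \ref{index}). We also determine exactly when \eqref{limit} becomes constant (Theorem \ref{threshold}) and deduce a sharp Hensel lemma (Corollary \ref{hensel}). Cho's theorem is the case of trivial level structure, large $N$, and $F/\mathbb Q_2$ unramified. We do not treat the common stabilizer of two lattices in arbitrary relative position.

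From \cite{GY,C1,C2} we take the idea of studying $g\mapsto h\circ g$ as a map into a carefully chosen affine space of forms, although we construct no group scheme. The norms $n(A_i)$, and the partial determinants modulo norms in Section \ref{signs}, are modelled on the invariants of Jacobowitz \cite{J}. A power of $2$ counting connected components also occurs in \cite{C1,C2,CLL}. Two devices allow the present generality. We diagonalize the level structure rather than the form. We then simplify the form by the substitution $Z\mapsto Z(1+SZ)^{-1}$, a relative of the parametrizations of Cayley and Wall \cite{W}.

Section \ref{s2} defines the invariants and provides a convenient basis. The orbit map is set up in Section \ref{s3}, and its fibers are measured in Section \ref{s4}. The final formulas are in Section \ref{s5}. One lemma is proved in Appendix \ref{appA}. Appendix \ref{appB} contains examples, which can be read right after Section \ref{s2}.

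\section{Structure theorem for level structures and notations}\label{s2}

\subsection{Notations}
\begin{itemize}
\item The field $F$ may have any characteristic. Its residue field is $\kappa$, and $\varpi=\pi\bar\pi$. Note that $\bar\pi/\pi\equiv-1\bmod\pi$.
\item The different is $\pi^dB$, and $t=d-1$. Thus $t=0$ exactly when $q$ is odd. Cases 1 and 2 of \cite{C2} have $t=1$ and $t=2$.
\item For $x\in\mathbb R$ put $E_x=\{v\ge x\}$, $E_{x+}=\{v>x\}$, $F_x=F\cap E_x$ and $F_{x+}=F\cap E_{x+}$.
\item $\chi$ is the quadratic character of $F^\times$ with kernel $\Nm(E^\times)$.
\item $(V,h)$ is a nondegenerate hermitian space of dimension $n$, with $h$ linear in the second variable. We put $Q(y)=h(y,y)$ and $(h\circ g)(y,z)=h(gy,gz)$. Lattices have rank $n$, and $L^\perp$ is the dual of $L$.
\item $Z^*$ is the conjugate transpose of $Z$, and $\mathbf e_{ab}$ is a matrix unit.
\item $\omega_1(k)=\prod_{j=1}^k(1-q^{-j})$ and $\omega_2(k)=\prod_{j=1}^k(1-q^{-2j})$.
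\end{itemize}
We use the following facts from \cite[Ch.~V, \S3]{S}.
\begin{enumerate}
\item[(N1)] $\Tr(E_x)=F_{x+t}$ and $\Tr(E_{x+})=F_{(x+t)+}$.
\item[(N2)] If $t>0$, then $\chi$ is trivial on $1+F_{2t+}$ but not on $1+F_{2t}$. For $0\le x<t$ we have $\Nm(1+E_{x+})=(1+F_{2x+})\cap\ker\chi$.
\item[(N3)] If $t>0$ and $a\in F^\times$, then $v(a-\Nm c)>v(a)$ for some $c\in E$.
\end{enumerate}

\subsection{Level structures}
A \emph{valuation} on $V$ is a function of the form $\lambda(\sum y_ae_a)=\min_a(v(y_a)+s_a)$, where $(e_a)$ is a basis and $s_a\in\mathbb R$. We say that $(e_a)$ \emph{splits} $\lambda$. Any two valuations have a common splitting basis \cite{GI}. The dual valuation $\lambda^\perp(z)=\inf_{y\ne0}(v(h(y,z))-\lambda(y))$ is split by the dual basis, with values $-s_a$. A lattice $L$ gives the valuation $\lambda_L(y)=\sup\{k\in\mathbb Z:y\in\pi^kL\}$.

\begin{Def}
A \emph{level structure} is a pair of valuations $(\lambda,\mu)$ with $\mu\le\lambda$. Put
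\begin{gather*}
\fA=\{X\in\End V:\lambda(Xy)\ge\lambda(y)\ \forall y\},\qquad
\cX=\{X\in\End V:\mu(Xy)\ge\lambda(y)\ \forall y\},\\
\cH_r=\{\text{hermitian forms }T: v(T(y,z))\ge\lambda(y)+\lambda(z)+r\ \forall y,z\}\qquad(r\in\mathbb R).
\end{gather*}
Since $\cX$ is a right ideal of $\fA$, the set $\Gamma=(1+\cX)\cap\fA^\times$ is a group. It preserves $\cH_r$. We define
\[
G_r=\{g\in\Gamma:h\circ g-h\in\cH_r\},\qquad \alpha_r=\alpha_r(\lambda,\mu)=\vol(G_r)/\vol(\cH_r).
\]
The additive Haar measures give volume $1$ to $\cX$ and to the set of forms integral on the lattice $\{\lambda\ge0\}$.
\end{Def}

By the orbit--stabilizer theorem,
\begin{equation}\label{os}
\alpha_r=\vol(\Gamma)/\vol(h\circ\Gamma+\cH_r).
\end{equation}
So $\alpha_r$ is nondecreasing in $r$, with limit $\alpha_\infty=\vol(\Gamma)/\vol(h\circ\Gamma)$. We put $G_\infty=\Gamma\cap\mathrm U(V,h)$.

\begin{Rmk}\label{cases}
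(a) For lattices $M\subset L$ we write $(L,M)$ for $(\lambda_L,\lambda_M)$. Then $\Gamma$ is the subgroup of $\GL(L)$ acting trivially on $L/M$. For integral $L$,
\[
\alpha_{2N}(L,L)=q^{-Nn^2}\#\underline G'(A/\varpi^N),\qquad \alpha_\infty(L,L)=\beta_L .
\]
The group $G_\infty(L,\pi^kL)$ is a principal congruence subgroup. For integral $M$, the group $G_\infty(M^\perp,M)$ is the discriminant kernel. For $y\in V$, the group $G_\infty(M+By,M)$ is the stabilizer of the coset $M+y$.

(b) Taking $\mu=\lambda$, one obtains the stabilizer of an arbitrary lattice chain. Taking $\mu=\lambda-c$ with $c>0$, one obtains its congruence subgroups.
\end{Rmk}

Fix $(\lambda,\mu)$ and $r\in\mathbb R$. Choose a basis $(f_a)$ splitting both $\lambda^\perp$ and $\mu$. Its dual basis $(e_a)$ splits $\lambda$. After scaling and reordering we have
\[
\lambda(e_a)=s_a\in[0,1),\qquad \lambda^\perp(f_a)=-s_a,\qquad \mu(f_a)=-s_a-m_a,\qquad m_1\le\dots\le m_n .
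\]
Put $m'_a=\min(m_a,r)$ and $\eta_{ab}=h(f_a,f_b)$, so that $f_b=\sum_a\eta_{ab}e_a$.

We measure matrix entries by their \emph{order} $o$. For matrices called $Z,Y,T,R$ it is $o(Z_{ab})=v(Z_{ab})-s_a-s_b$. For matrices called $\eta,S$ it is $o(S_{ab})=v(S_{ab})+s_a+s_b$. For products of the shape $SZ$ and $ZS$ the shifts are $s_a-s_b$ and $s_b-s_a$. Thus orders add in each monomial of a matrix product. For a pair of lattices all $s_a$ vanish and $o=v$.

In the basis $(e_a)$, the ring $\fA$ consists of the matrices of shape $SZ$ with all orders $\ge0$. Its radical is given by orders $>0$, and its units are the elements with unit determinant. The condition $\mu\le\lambda$ and the hermitian symmetry of $\eta$ give
\begin{equation}\label{eta}
o(\eta_{ab})\ge-\min(m_a,m_b),\qquad\text{equivalently}\qquad v(h(y,z))\ge\mu(y)+\lambda^\perp(z)\quad\forall y,z.
\end{equation}

\subsection{The profile and the residual spaces}
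For $x\le r$ let $\mu_x=\min(\mu,\lambda^\perp-x)$. The \emph{profile} is the function
\[
\gamma(x)=\min\Big\{t,\ r-x,\ \inf_{y\neq0}\big(v(Q(y))-2\mu_x(y)-x\big)\Big\}.
\]
By \eqref{eta} we have $v(h(y,z))\ge\mu_x(y)+\mu_x(z)+x$. By (N1), the cross terms of $Q(\sum y_af_a)$ therefore do not affect the minimum. Hence
\begin{equation}\label{gamma}
\gamma(x)=\min\big\{t,\ r-x,\ \min_a(\gamma_a+|x-m_a|)\big\},\qquad \gamma_a:=o(\eta_{aa})+m_a\in[0,\infty].
\end{equation}
So $\gamma$ is continuous and piecewise linear. It has slope $\pm1$ where $\gamma<t$, and it equals $t$ for $x\ll0$.

A point $x<r$ at which $\gamma$ has a local minimum is called \emph{flat} if $\gamma(x)=t$, and a \emph{valley} otherwise. In both cases $\gamma(x)<r-x$. A \emph{basin} is a connected component of the closure of $\{\gamma<t\}$. We put
\[
\beta=\text{the number of basins not containing }r.
\]
Each of these basins contains a valley. For odd $q$ there are no basins. Two consequences of \eqref{gamma} will be used repeatedly.
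\begin{enumerate}
\item[(P1)] For each valley $x$ there is an index $a$ with $m_a=x$ and $\gamma_a=\gamma(x)$.
\item[(P2)] If $x<r$ is not flat, then either $\gamma(x)=r-x$, or $\gamma(x)=\gamma(x_0)+|x-x_0|$ for some valley $x_0$.
\end{enumerate}
For (P1), the function attaining the minimum in \eqref{gamma} must itself have a local minimum at $x$. For (P2), follow the graph downhill from $x$.

For $s\in[0,1)$ put $M_{x,s}=\{\mu_x\ge s\}$. Let $M_{x,s}^+$ be generated by those $y\in M_{x,s}$ with $\mu(y)>s$ or $\lambda^\perp(y)>s+x$. Put $W_{x,s}=M_{x,s}/M^+_{x,s}$. In coordinates, $\sum y_af_a\in M_{x,s}$ means
\[
v(y_a)\ge s+s_a+\max(m_a,x)\quad\text{for all }a,
\]
and $M^+_{x,s}$ requires strict inequality when $m_a=x$.

The \emph{partner} of $s$ at $x$ is the $s'\in[0,1)$ with $\ell:=s+s'+x\in\mathbb Z$. The $\kappa$-space $W_{x,s}$ has as a basis the $\pi^\ell f_a$ with $m_a=x$ and $s_a=s'$. By \eqref{eta}, $\pi^{-\ell}h$ induces a bilinear pairing
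\[
\langle\ ,\ \rangle:W_{x,s}\times W_{x,s'}\to\kappa,\qquad \langle w',w\rangle=(-1)^\ell\langle w,w'\rangle .
\]
If $x$ is flat or a valley, the unique $s$ with $j:=s+(x+\gamma(x))/2\in\mathbb Z$ is called \emph{marked} at $x$.

\begin{Lem}\label{resid}
Let $s$ be marked at $x$. Then $\varpi^{-j}Q$ induces a quadratic form $Q_x$ on $W_{x,s}$. If $x$ is a valley, $Q_x$ is the square of a nonzero linear form. If $x$ is flat, then $s'=s$ and the polar form of $Q_x$ is $c\langle\ ,\ \rangle$, where $c\in\kappa^\times$ is the class of $\varpi^{-j}\Tr(\pi^\ell)$.
\end{Lem}

\begin{proof}
On $M_{x,s}$ we have $v(Q)\ge2j$ by the definition of $\gamma$. If $m_a\ne x$, then $\gamma_a+|x-m_a|>\gamma(x)$, since otherwise $\gamma$ would decrease from $x$ towards $m_a$. Hence $v(Q(y_af_a))>2j$ whenever $y_af_a\in M^+_{x,s}$. Moreover $v(\Tr h(y,z))\ge 2s+x+t\ge 2j$ on $M_{x,s}$, and the first inequality is strict if $z\in M^+_{x,s}$. So $Q_x$ is well defined.

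At a valley the second inequality is strict, so $Q_x$ is additive, and $q$ is even. For $a$ as in (P1), the number $v(\eta_{aa})=\gamma(x)-x-2s_a$ is an even integer. Hence $s_a=s'$ and $Q_x(\pi^\ell f_a)\neq0$. At a flat point $2s+x=2j-t$ is an integer, and the assertion follows from (N1).
\end{proof}

Put $W'_{x,s}=\ker Q_x$ if $x$ is a valley and $s$ is marked. Put $W'_{x,s}=W_{x,s}$ in all other cases.

\begin{Def}\label{factors}
For $x<r$, let $\delta_x$ be the product of the following numbers over all unordered pairs $\{s,s'\}$ of partners at $x$.
\begin{enumerate}
\item[(L)] If $s\ne s'$: the number $\omega_1(k)$, where $k$ is the rank of the pairing on $W'_{x,s}\times W'_{x,s'}$.
\item[(O)] If $x$ is flat and $s$ is marked: let $k=\dim W_{x,s}/\mathrm{rad}\,Q_x$, where $\mathrm{rad}\,Q_x$ is the set of zeros of $Q_x$ in the radical of its polar form. The number is
\[
2\,\omega_2\big(\tfrac{k-1}2\big)\quad(k\text{ odd}),\qquad \frac{2\,\omega_2(k/2)}{1+\varepsilon q^{-k/2}}\quad(k\text{ even}).
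\]
Here $\varepsilon=1$ if the quotient is split or zero, and $\varepsilon=-1$ otherwise.
\item[(S)] In the remaining cases: the number $\omega_2(k/2)$, where $k$ is the rank of the pairing on $W'_{x,s}$.
\end{enumerate}
Finally, let $Y_s$ be the image of $M_{r,s}$ in $\Lambda_s=\{\lambda\ge s\}/\{\lambda>s\}$, and put $\delta_r=\prod_s\omega_1(\dim Y_s)$.
\end{Def}

In case (S) the pairing is alternating, since $v(Q(y))>2s+x$ for $y$ representing an element of $W'_{x,s}$. This is clear if $\gamma(x)>0$ or $2s+x$ is odd. Otherwise $s$ is marked, $x$ is a valley, and $Q_x(y)=0$. Also $(-1)^\ell$ equals $-1$ in $\kappa$ in case (S), and equals $1$ in case (O). Note that $\delta_x=1$ unless $x$ is one of the $m_a'$.

\subsection{The structure theorem}

\begin{Thm}\label{basis}
For each valley choose one index as in \textup{(P1)}, and call it a \emph{leader}. The other vectors $f_b$ can be modified, without changing $s_b$ or $m_b$, so that $\gamma_b\ge\min(t,r-m_b)$ for every non-leader $b$.
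\end{Thm}

\begin{proof}
Suppose that $\gamma_b<\min(t,r-m_b)$. Then $t>0$. Since $\gamma(m_b)\le\gamma_b$, (P2) gives a leader $a$ with $\gamma_a+|m_a-m_b|\le\gamma_b$. By (N3) choose $c$ with $v(\eta_{bb}+\eta_{aa}\Nm c)>v(\eta_{bb})$. Comparing valuations gives
\[
v(c)-s_a+s_b\ge\max(0,m_a-m_b).
\]
So $\lambda^\perp(cf_a)\ge\lambda^\perp(f_b)$ and $\mu(cf_a)\ge\mu(f_b)$, and we may replace $f_b$ by $f_b+cf_a$. The cross term $\Tr(c\eta_{ba})$ in the new $\eta_{bb}$ has order at least $t-m_b>\gamma_b-m_b$. Thus $\gamma_b$ increases by at least $2$, and finitely many steps suffice.
\end{proof}

We fix such a basis. At a valley $x$ with leader $a$, the space $\ker Q_x$ is then defined by the vanishing of the $a$-th coordinate.

\section{The construction of the orbit map}\label{s3}

\subsection{Main construction}
Write $X\in\End V$ as $Xe_b=\sum_aZ_{ab}f_a$. Then $X\in\cX$ if and only if $o(Z_{ab})\ge m_a$ for all $a,b$. In the basis $(e_a)$, the map $1+X$ has matrix $g=1+\eta Z$, and the form $h\circ g-h$ has matrix
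\[
\rho(Z)=\rho_\eta(Z)=Z+Z^*+Z^*\eta Z .
\]
The lattice $\cH_r$ consists of the hermitian matrices with all orders $\ge r$. Put $Y\star Z=Yg+Z$. For any hermitian $\eta$ we have
\begin{equation}\label{ident}
\rho(Y\star Z)=\rho(Z)+g^*\rho(Y)g,\qquad \det(1+\eta\rho(Z))=\Nm\det g .
\end{equation}
The first identity is an expansion. The second follows from $1+\eta\rho(Z)=(1+\eta Z^*)(1+\eta Z)$.

\begin{Prop}\label{reduce}
Let $C=\{a:m_a<r\}$ and $\cX'=\{Z:o(Z_{ab})\ge\max(m_a,m_b')\}$. Let $p$ be the probability that $\rho_{\eta_{CC}}(Z_{CC})$ has all orders $\ge r$, for $Z$ uniformly distributed in $\cX'$. Then
\[
\vol(G_r)=[\cX:\cX']^{-1}\,\delta_r\,p .
\]
\end{Prop}

\begin{proof}
If $g\in G_r$, then $Z^*=(\rho(Z)-Z)g^{-1}$. So row $b$ of $Z^*$ has orders $\ge m_b'$, and $Z\in\cX'$.

Now let $Z\in\cX'$, and let $D$ be the complement of $C$. The entries of $Z$ outside $C\times C$ have order $\ge r$, and every product $\eta_{ca}Z_{ab}$ has order $\ge0$. Hence
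\[
\rho(Z)\equiv\rho_{\eta_{CC}}(Z_{CC})\oplus0\pmod{\cH_r}.
\]
The product $\eta_{ca}Z_{ab}$ has positive order if $c\in C$ and $a\in D$, or if $a\in C$ and $b\in D$. So modulo the radical of $\fA$, the matrix $g$ is block triangular, with diagonal blocks $1+\eta_{CC}Z_{CC}$ and $1+\eta_{DD}Z_{DD}$. If $\rho(Z)\in\cH_r$, the first block is invertible by \eqref{ident}, because $\eta_{CC}$ has orders $>-r$.

For $a\in C$, the multiples of $f_a$ in $M_{r,s}$ have $\lambda\ge\mu>s$. So $Y_s$ is spanned by multiples of the $f_a$ with $a\in D$, and it lies in the span $\Lambda_{s,D}$ of the $e_c$ with $c\in D$ and $s_c=s$. Modulo the radical, $\eta_{DD}Z_{DD}$ is therefore uniformly distributed in $\prod_s\mathrm{Hom}(\Lambda_{s,D},Y_s)$. The second block is invertible exactly when it is invertible on each $Y_s$. This event has probability $\delta_r$ and is independent of $Z_{CC}$.
\end{proof}

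It remains to compute $p$. By \eqref{gamma}, deleting the indices with $m_a\ge r$ changes neither $\gamma$ nor the residual spaces at any $x<r$. \emph{In the rest of Section \ref{s3}, in Section \ref{s4} and in Appendix \ref{appA} we therefore assume that all $m_a<r$.} The matrix $\eta$ may now be singular. This does no harm, since we use only \eqref{eta} and the descriptions in coordinates.

\subsection{Construction of $\cZ$}
Put
\[
\cZ=\{Z:o(Z_{ab})\ge\max(m_a,m_b)\},\qquad \cS=\{S:o(S_{ab})\ge-\min(m_a,m_b)\}.
\]
Define $\cZ^+\subset\cZ$ by requiring strict inequality whenever $m_a=m_b$. We normalize $\vol(\cZ)=1$. Adding orders gives the following rules, for $Z,Z'\in\cZ$ and $S\in\cS$.
\begin{enumerate}
\item[(R1)] A monomial $Z_{ab}S_{bc}Z'_{cl}$ has order at least $\max(m_a,m_b,m_c,m_l)$. If $m_a=m_l$, its order exceeds $m_a$ unless all four numbers agree. Hence $ZSZ'\in\cZ$, and $ZSZ'\in\cZ^+$ if $Z$ or $Z'$ is in $\cZ^+$. Likewise $\cS\cZ\cS\subset\cS$.
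\item[(R2)] $SZ\in\fA$. If $Z\in\cZ^+$, then $(SZ)_{ab}$ has positive order whenever $m_a\le m_b$, so $SZ$ is topologically nilpotent.
\end{enumerate}

It follows that $P=\{Z\in\cZ:1+\eta Z\in\fA^\times\}$ is a group under $\star$, with subgroup $\cZ^+$. The inverse of $Z$ is $-Zg^{-1}$; note that $g^{-1}$ is a polynomial in $\eta Z$ over $B$. Right translations preserve the additive measure. By \eqref{ident}, the nonempty fibers of $\rho\bmod\cH_r$ on $P$ are the right cosets of a subgroup. So they all have the same volume, which is $p$. In the same way, the nonempty fibers of $\rho\bmod\cH_r$ on $\cZ^+$ all have equal volume.

\subsection{Construction of $\cH$}
Put
\[
\cH=\{T=T^*\in\cZ:\ o(T_{bb})\ge m_b+\gamma(m_b)\ \forall b\}.
\]
Define $\cH^+\subset\cH\cap\cZ^+$ by requiring strict inequality whenever $m_b$ is flat or a valley. Then $\cH_r\subset\cH^+$.

The $\kappa$-space $\cH/\cH^+$ has one coordinate for each pair $a<b$ such that $m_a=m_b$ and $s_a,s_b$ are partners there. It has one further coordinate for each $b$ such that $s_b$ is marked at $m_b$.

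For a matrix $Z$ put $y_b=\sum_aZ_{ab}f_a$. Then $Z\in\cZ$ means $y_b\in M_{m_b,s_b}$ for all $b$, and $Z\in\cZ^+$ means $y_b\in M^+_{m_b,s_b}$ for all $b$. Let $w_b\in W_{m_b,s_b}$ be the class of $y_b$, with coordinates $z_{ab}$.

\begin{Lem}\label{equations}
We have $\rho(\cZ)\subset\cH$, and $\rho$ induces a map $\cZ/\cZ^+\to\cH/\cH^+$. With $x=m_b$, its coordinates are
\[
z_{ab}+(-1)^\ell z_{ba}+\langle w_a,w_b\rangle\quad(a<b),\qquad
\begin{cases}Q_x(w_b)&(x\text{ a valley}),\\ cz_{bb}+Q_x(w_b)&(x\text{ flat}).\end{cases}
\]
For $Z\in\cZ^+$, both $Z+Z^*$ and $Z^*\eta Z$ lie in $\cH^+$.
\end{Lem}

\begin{proof}
We have $\rho(Z)\in\cZ$ by (R1), and $\rho(Z)_{ab}=Z_{ab}+\bar Z_{ba}+h(y_a,y_b)$. By (N1), $\Tr Z_{bb}$ has order $\ge x+t$, strictly so if $Z\in\cZ^+$. By the definition of $\gamma$, the term $Q(y_b)$ has order $\ge x+\gamma(x)$. The rest follows from the definition of the pairing and Lemma \ref{resid}.
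\end{proof}

\section{The fibers of the orbit map}\label{s4}

\subsection{The reductive factors}

\begin{Thm}\label{reductive}
The set $K=\{Z\in\cZ:\rho(Z)\in\cH^+\}$ has volume $[\cH:\cH^+]^{-1}\prod_{x<r}\delta_x$.
\end{Thm}

\begin{proof}
By Lemma \ref{equations}, $K$ is defined by independent systems of equations over $\kappa$, one for each $x$ and each pair $\{s,s'\}$ of partners. Define the \emph{density} of a system with $u$ unknowns and $u'$ equations as its number of solutions divided by $q^{u-u'}$. We must show that the densities are the numbers in Definition \ref{factors}.

Let $W$ be $W_{x,s}\oplus W_{x,s'}$ in case (L), and $W_{x,s}$ otherwise. Let $\mathsf b$ be the matrix of the pairing on $W$, and let $\theta=(-1)^\ell$.

(1) Suppose that $x$ is not a valley. In cases (L) and (S) the system is
\begin{equation}\label{system}
z+\theta\,{}^tz+{}^tz\,\mathsf b\,z=0,
\end{equation}
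whose diagonal entries vanish identically. In case (O) the system says that the quadratic form $\xi\mapsto c\,\xi(z\xi)+Q_x(z\xi)$ on $W^*$ is zero, where $z$ is viewed as a map $W^*\to W$.

These conditions are independent of the bases of $W_{x,s}$ and $W_{x,s'}$. So we may assume that the last basis vectors span the radical of $\mathsf b$, or of $Q_x$ in case (O). Consider an equation with indices $a\le b$, where $b$ belongs to the radical. It contains $z_{ba}$ linearly with a nonzero coefficient, and $z_{ba}$ occurs in no other equation. Hence deleting the radical does not change the density, and we assume that the radical is zero.

In cases (L) and (S), equation \eqref{system} says that $1+\theta\mathsf bz$ is an isometry of $\mathsf b^{-1}$, block diagonal in case (L). The densities are therefore $q^{-k^2}\#\GL_k(\kappa)$ and $q^{-k(k+1)/2}\#\mathrm{Sp}_k(\kappa)$, as required.

In case (O) with nondegenerate polar form, identify $W^*$ with $W$ by $\langle\ ,\ \rangle$. The system says that $1+z\in\mathrm O(Q_x)$. Its density is $q^{-k(k-1)/2}\#\mathrm O(Q_x)$, as required.

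There remains case (O) with $q$ even and $k=2l+1$. Write $W=u^\perp$ in a nondegenerate quadratic space $\widetilde W$ of dimension $k+1$, where $Q_x(u)\ne0$. Then $W^*=\widetilde W/\kappa u$, and $z\mapsto1+z$ identifies the solutions with the stabilizer of $u$ in $\mathrm O(\widetilde W)$. By Witt's theorem the orbit of $u$ has $q^l(q^{l+1}-\varepsilon)$ elements, where $\varepsilon$ is the type of $\widetilde W$. So the stabilizer has order $2q^{k(k-1)/2}\omega_2(l)$.

(2) Suppose that $x$ is a valley, with leader $a_0$. If neither $s$ nor $s'$ is marked, (1) applies unchanged. Otherwise the equations $Q_x(w_b)=0$ say that row $a_0$ of $z$ is zero. The other equations not involving the index $a_0$ then form the system \eqref{system} for the spaces $W'$, with matrices $z'$ and $\mathsf b'$.

For a solution $z'$ we have $(1+{}^tz'\mathsf b')(1+\theta z'\mathsf b')=1$. The equations involving $a_0$ read $(1+{}^tz'\mathsf b')w_{a_0}=0$, so they force $w_{a_0}=0$. Deleting $a_0$ thus preserves the number of solutions, and it removes equally many unknowns and equations. Now apply (1).
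\end{proof}

\subsection{The construction of signs}\label{signs}
Number the basins not containing $r$ from left to right by $1,\dots,\beta$. Choose a flat point $j_k\notin\{m_1,\dots,m_n\}$ between the $k$-th basin and the next one. For $T\in\cH^+$ put
\[
\psi_k(T)=\chi\big(\det(1+\eta_{CC}T_{CC})\big),\qquad C=\{a:m_a<j_k\}.
\]
The determinant is a unit by (R2). Let $\Omega$ be the set of $T\in\cH^+$ with $\psi_k(T)=1$ for all $k$.

\begin{Lem}\label{invariance}
$(\rho(\cZ)+\cH_r)\cap\cH^+\subset\Omega$.
\end{Lem}

\begin{proof}
Let $j=j_k$. Since $\gamma=t$ near $j$, formula \eqref{gamma} gives
\[
o(\eta_{aa})\ge t-j\ \ (a\in C),\qquad \gamma_b+m_b>j+t\ \ (b\notin C),\qquad r>j+t .
\]
By the first inequality and (N1), $\eta_{CC}=S+S^*$ with $S$ of orders $\ge-j$. Write $\rho_C$ for $\rho_{\eta_{CC}}$.

Let $T\in\cH^+$ with $T\equiv\rho(Z)\bmod\cH_r$. The entries of $\rho(Z)_{CC}-\rho_C(Z_{CC})$ are sums of monomials $\bar Z_{ba}\eta_{bc}Z_{ca'}$ with $b$ or $c$ outside $C$. These have order $>j$ by (R1). On the diagonal, the monomials with $b\neq c$ pair off into traces, and those with $b=c$ have order $\ge\gamma_b+m_b>j+t$. By (N1) we conclude that
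\[
T_{CC}=\rho_C(Z_{CC})+R+R^*,\qquad R\text{ of orders}>j .
\]
The matrix $\eta_{CC}(R+R^*)$ has positive orders. So \eqref{ident} shows that $g=1+\eta_{CC}Z_{CC}$ has unit determinant.

The map $Y\mapsto (g^*)^{-1}Rg^{-1}-Y^*SY$ is a contraction on the matrices of orders $>j$. Its fixed point $Y$ satisfies $g^*\rho_C(Y)g=R+R^*$. Hence $T_{CC}=\rho_C(Y\star Z_{CC})$, and $\psi_k(T)=1$ by \eqref{ident}.
\end{proof}

\begin{Lem}\label{upper}
$\vol(\Omega)=2^{-\beta}\vol(\cH^+)$.
\end{Lem}

\begin{proof}
Let $a$ be the leader of a valley $x$ in the $k$-th basin. The signs $\psi_1,\dots,\psi_{k-1}$ do not involve $T_{aa}$. It suffices to show that $\psi_k$ has mean zero when $T_{aa}$ varies and the other entries are fixed, for then every nonempty product of the signs has mean zero.

Replace the entries of $T$ outside $C\times C$ by zero, so that $\psi_k(T)=\chi(\det(1+\eta T))$. The matrix $\eta'=(1+\eta T)^{-1}\eta$ is hermitian, and it lies in $\cS$ by (R1) and (R2). We have
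\[
\det(1+\eta(T+\tau\mathbf e_{aa}))=(1+\tau\eta'_{aa})\det(1+\eta T),\qquad \eta-\eta'=\eta'T'\eta',
\]
where $T'=T+T\eta T$ lies in $\cH^+$ by Lemma \ref{equations}.

The entry $(\eta'T'\eta')_{aa}$ is a sum of traces, which have order $\ge t-x$, and of terms $\Nm(\eta'_{ba})T'_{bb}$, which have order $\ge\gamma(m_b)+|m_b-x|-x$. All these orders exceed $\gamma(x)-x=o(\eta_{aa})$. For $m_b\ne x$ this holds because $x$ is a valley, and for $m_b=x$ it holds by the definition of $\cH^+$. Hence $v(\eta'_{aa})=v(\eta_{aa})$.

As $\tau\mathbf e_{aa}$ runs through $\cH^+\cap F\mathbf e_{aa}$, the element $1+\tau\eta'_{aa}$ is therefore uniformly distributed in the group $1+F_{2\gamma(x)+}$. On this group $\chi$ is nontrivial by (N2).
\end{proof}

\subsection{The volume of a fiber}

\begin{Lem}\label{lower}
$\vol(\rho(\cZ^+)+\cH_r)\ge2^{-\beta}\vol(\cH^+)$.
\end{Lem}

We prove this in Appendix \ref{appA}.

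\begin{Thm}\label{fiber}
$p=2^\beta\,[\cH:\cH_r]^{-1}\prod_{x<r}\delta_x$.
\end{Thm}

\begin{proof}
By Lemmas \ref{equations} and \ref{invariance}, $\rho(\cZ^+)+\cH_r\subset\rho(K)+\cH_r\subset\Omega$. By Lemmas \ref{upper} and \ref{lower}, $\rho(K)$ therefore meets exactly $2^{-\beta}[\cH^+:\cH_r]$ classes modulo $\cH_r$. By \eqref{ident} and (R2) we have $K\subset P$. So $K$ is a union of that many fibers, each of volume $p$. Now use Theorem \ref{reductive}.
\end{proof}

\section{Comparison of volumes and final formulas}\label{s5}

We return to the setting of Section \ref{s2}, with no restriction on the $m_a$.

\begin{Thm}\label{main}
For every ramified separable quadratic extension $E/F$, every level structure $(\lambda,\mu)$ and every $r\in\mathbb R$,
\[
\alpha_r(\lambda,\mu)=q^{e}\,2^{\beta}\prod_{x\le r}\delta_x,\qquad
e=\sum_{a<b}\lceil s_a+s_b+m'_a\rceil+\sum_a\Big\lceil s_a+\frac{m_a'+\gamma(m_a')}2\Big\rceil .
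\]
The formula also holds for $r=\infty$, if one omits $\delta_r$ and the term $r-x$ in the profile, and counts all basins.
\end{Thm}

\begin{proof}
Combine Proposition \ref{reduce} with Theorem \ref{fiber}. Only the power of $q$ remains to be computed. For $a<b$ put $\sigma=s_a+s_b$. The entry $(a,b)$ contributes
\[
\lceil\sigma+m_b'\rceil-\lceil\sigma+m_a'\rceil,\qquad \lceil\sigma+r\rceil-\lceil\sigma+m_b'\rceil,\qquad \lceil\sigma+r\rceil
\]
to $\log_q[\cX:\cX']$, $\log_q[\cH:\cH_r]$ and $-\log_q\vol(\cH_r)$ respectively. The entry $(a,a)$ contributes
\[
0,\qquad \lceil s_a+r/2\rceil-\lceil s_a+(m_a'+\gamma(m_a'))/2\rceil,\qquad\lceil s_a+r/2\rceil .
\]
The middle terms vanish for the indices deleted after Proposition \ref{reduce}, as they should, since $\gamma(r)=0$. Subtracting the first two contributions from the third gives $e$. For $r>m_n+2t$ we have $\delta_r=1$, and the other terms of the formula do not depend on $r$. This gives the case $r=\infty$.
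\end{proof}

\begin{Rmk}
For lattices $M\subset L$ and $r=2N$, all $s_a$ are zero and the $m_a$ are the exponents of the elementary divisors of $M$ relative to $L^\perp$. Also $M_{i,0}=M\cap\pi^iL^\perp$ and $W_{i,0}=M_{i,0}/(M_{i+1,0}+\pi M_{i-1,0})$. Since $\gamma_a\equiv m_a\bmod 2$ when $\gamma_a$ is finite, the profile is linear between consecutive integers. So $\alpha_{2N}(L,M)=q^e2^\beta\prod\delta_i$, with $\gamma$, $e$ and $\beta$ computed as in the introduction after replacing $A_i$ by $M\cap\pi^iL^\perp$. The case $M=L$ is \eqref{intro}.
\end{Rmk}

\begin{Rmk}
Take $F/\mathbb Q_2$ unramified, $t=2$, $M=L$ and $r=\infty$. In the language of \cite{C2}, the component $L_i$ is of type I exactly when $\gamma(i)<2$. So $\lceil(i+\gamma(i))/2\rceil$ equals $\lfloor(i+3)/2\rfloor-1$ for type I and $\lfloor(i+3)/2\rfloor$ for type II. Hence $e$ is the exponent called $N$ in \cite[Theorem 5.2]{C2}. The integers counted by $\beta$ there are the rightmost valleys of our basins. Case (O) corresponds to even $i$ with $L_i$ free of type II. Since $\#\mathrm{SO}_{2k+1}(\kappa)=\#\mathrm{Sp}_{2k}(\kappa)$, the two formulas agree.
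\end{Rmk}

Imposing a level structure multiplies a global mass by a product of local indices. At ramified primes these indices are now explicit.

\begin{Cor}\label{index}
\textup{(a)} If $L=\{\lambda\ge0\}$, then $[\mathrm U(L):G_\infty]=[\End L:\cX]\,\alpha_\infty(L,L)/\alpha_\infty(\lambda,\mu)$.

\textup{(b)} For $M\subset L$ and $r\le\infty$, we have $[G_r(L,L):G_r(L,M)]=[L:M]^n\,\alpha_r(L,L)/\alpha_r(L,M)$.

In particular, for integral $L$ and $1\le k\le N$, the image of $\underline G'(A/\varpi^N)\to\underline G'(A/\varpi^k)$ has order $q^{2kn^2}\alpha_{2N}(L,L)/\alpha_{2N}(L,\varpi^kL)$.
\end{Cor}

\begin{proof}
For finite $r$, (b) follows from the definition of $\alpha_r$. For (a), let $\cH_r$ be the lattice attached to $\lambda_L$. It is stable under $\GL(L)\supset\Gamma$. The image of $G_r(L,L)$ in $\GL(L)/\Gamma$ has cardinality
\[
[\GL(L):\Gamma]\,\vol(h\circ\Gamma+\cH_r)/\vol(h\circ\GL(L)+\cH_r).
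\]
By compactness this image equals that of $\mathrm U(L)$ for large $r$. Letting $r\to\infty$ gives (a), and hence (b) for $r=\infty$.
\end{proof}

\begin{Thm}\label{threshold}
Let $M\subset L$. Let $\varpi^\nu A$ be the ideal generated by $Q(L^\perp)$, and let $m=m_n$ be the least integer with $\pi^mL^\perp\subset M$. Then
\[
\alpha_{2N}(L,M)=\alpha_\infty(L,M)\iff N\ge d-\nu\ \text{ and }\ 2N\ge m+t .
\]
In particular, the $N$-th term of \eqref{limit} equals $\beta_L$ if and only if $N\ge d-\nu$.
\end{Thm}

\begin{proof}
By \eqref{os} and the compactness of $h\circ\Gamma$, equality holds exactly when $h+\cH_{2N}\subset h\circ\Gamma$. Polarization gives $\Tr(B\eta_{ab})\subset\varpi^\nu A$. So by (N1), $\eta=S+S^*$ with all $v(S_{ab})\ge2\nu-d$. Put $j=2N-t$.

Assume both inequalities. Any $T\in\cH_{2N}$ equals $R+R^*$ with all $v(R_{ab})\ge j$. Since $j+2\nu-d\ge1$, contraction gives a solution of $Z+Z^*SZ=R$ with all $v(Z_{ab})\ge j\ge m$. Then $1+\eta Z\in\Gamma$ and $\rho(Z)=T$.

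Conversely, assume $h+\cH_{2N}\subset h\circ\Gamma$. For $y\in L^\perp$ and $\tau\in\varpi^NA$, adding $\tau h(\cdot,y)h(y,\cdot)$ to $h$ multiplies the determinant by $1+\tau Q(y)$. So $1+\varpi^{N+\nu}A\subset\Nm(B^\times)$, which forces $N+\nu\ge d$.

Next write $\varpi^N\mathbf e_{nn}=\rho(Z)$ with $1+\eta Z\in\Gamma$, and suppose that $m>j$. As in Proposition \ref{reduce} we have $Z\in\cX'$. So $v(Z_{nn})>j$, and $y_n=\sum_aZ_{an}f_a$ lies in $\pi^jL^\perp$. Then $v(\Tr Z_{nn})>2N$ and $v(Q(y_n))\ge2j+2\nu>2N$. This contradicts $\Tr Z_{nn}+Q(y_n)=\varpi^N$.

Finally, if $M=L$, then some entry of $\eta$ has valuation $-m$. Hence $m\le d-2\nu$, and the first inequality implies the second.
\end{proof}

\begin{Cor}\label{hensel}
Let $\pi^mB$ be the scale of the last Jordan component of $L$. Let $N\ge d-\nu$ and $k\ge1$. Every element of $G_{2N}(L,L)$ is congruent modulo $\pi^k$ to an element of $\mathrm U(L)$ if and only if $k\le2N-t-m$.
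\end{Cor}

\begin{proof}
We have $\alpha_{2N}(L,L)=\alpha_\infty(L,L)$. By Corollary \ref{index}(b), the two groups then have the same image modulo $\pi^k$ exactly when $\alpha_{2N}(L,\pi^kL)=\alpha_\infty(L,\pi^kL)$. Apply Theorem \ref{threshold} to $M=\pi^kL$.
\end{proof}

\appendix

\section{The proof of Lemma \ref{lower}}\label{appA}

Recall that all $m_a<r$. Let $I$ be the set of leaders and $J$ its complement. Let $\eta_0$ be the diagonal matrix with entries $\eta_a:=\eta_{aa}$ for $a\in I$, and $0$ for $a\in J$. By (P2) it has the same profile as $\eta$, and hence the same lattice $\cH^+$.

\medskip
\noindent\textit{Step 1: we may assume that $\eta=\eta_0$.}
By Theorem \ref{basis} and (N1), we can write $\eta=\eta_0+S+S^*+\eta_1$. Here $S\in\cS$, and $\eta_1$ is diagonal with $b$-th entry of order $\ge r-2m_b$. Then $Z^*\eta_1Z\in\cH_r$ for all $Z\in\cZ$, so we may drop $\eta_1$.

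By (R1) and (R2), the map $\Phi(Z)=Z(1+SZ)^{-1}$ is a bijection of $\cZ^+$, with inverse $Z\mapsto Z(1-SZ)^{-1}$. Its differential $Y\mapsto(1+ZS)^{-1}Y(1+SZ)^{-1}$ has unit determinant, so $\Phi$ preserves volume. Moreover
\[
\rho_\eta(Z)=(1+SZ)^*\,\rho_{\eta_0}(\Phi(Z))\,(1+SZ),\qquad 1+SZ\in\fA^\times .
\]
So on $\cZ^+$, the maps $\rho_\eta$ and $\rho_{\eta_0}$ modulo $\cH_r$ have zero fibers of equal volume. For each map all nonempty fibers have the same volume. Hence the two images have the same cardinality.

\medskip
\noindent\textit{Step 2: we may assume that $J$ is empty.}
The blocks of $\rho(Z)$ are now
\[
\rho(Z_{II}),\qquad Z_{IJ}+(Z_{JI})^*+Z_{II}^*\eta_{II}Z_{IJ},\qquad Z_{JJ}+Z_{JJ}^*+Z_{IJ}^*\eta_{II}Z_{IJ}.
\]
Let $T\in\cH^+$, and suppose that $T_{II}\equiv\rho(Z_{II})$ modulo $\cH_r$, with $Z_{II}$ satisfying the conditions of $\cZ^+$. It suffices to extend $Z_{II}$ to some $Z\in\cZ^+$ with $T\equiv\rho(Z)$.

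Fix $b\in J$. We choose the entries $Z_{ab}$, $a\in I$, so that
\[
\tau=T_{bb}-\sum_{a\in I}\eta_a\Nm Z_{ab}
\]
has order $>m_b+t$ or $\ge r$. Start with $Z_{ab}=0$. At every stage $\tau\mathbf e_{bb}\in\cH^+$.

Suppose that $o(\tau)\le m_b+t$ and $o(\tau)<r$. Then $m_b$ is not flat, and $\gamma(m_b)<r-m_b$. By (P2) there is a leader $a$ with $\gamma(m_b)=\gamma_a+|m_a-m_b|$. By (N3) choose $z$ with $v(\tau-\eta_a\Nm z)>v(\tau)$. As an entry in position $(a,b)$, it satisfies
\[
2\,o(z)=o(\tau)-\gamma_a+m_a\ge2\max(m_a,m_b),
\]
and the inequality is strict if $m_a=m_b$. So we may add $z$ to $Z_{ab}$. The resulting cross term $\Tr(\bar Z_{ab}\eta_az)$ has order $>m_b+t$ by (R1) and (N1). Hence $v(\tau)$ increases, and finitely many steps suffice.

By (N1), the matrix $T_{JJ}-Z_{IJ}^*\eta_{II}Z_{IJ}$ is now congruent modulo $\cH_r$ to $Z_{JJ}+Z_{JJ}^*$, for some $Z_{JJ}$ satisfying the conditions of $\cZ^+$. The middle block determines $Z_{JI}$, and $Z\in\cZ^+$ by (R1).

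\medskip
\noindent\textit{Step 3: all indices are leaders.}
If there are no indices, there is nothing to prove. Otherwise $t>0$, the valleys are $m_1<\dots<m_n$, and $H=\eta^{-1}$ exists. We have $H+\rho(Z)=g^*Hg$ for $g=1+\eta Z$. Call two hermitian matrices \emph{equivalent} if, modulo $\cH_r$, they lie in one orbit of the group $1+\eta\cZ^+$. We must show that $H+T$ is equivalent to $H$ for at least a proportion $2^{-\beta}$ of all $T\in\cH^+$.

Apply the Gram--Schmidt process to $H+T$. Suppose that the first $a-1$ rows have been cleared. Write the $a$-th diagonal entry as $u_a/\eta_a$, so that $u_a\in1+F_{2\gamma_a+}$. Let $Y\in\cZ^+$ consist of the current entries $T_{ab}$ with $b>a$. The next step uses $g=1-u_a^{-1}\eta Y$. It clears row $a$ and subtracts $u_a^{-1}Y^*\eta Y$ from the remaining block. By Lemma \ref{equations} we stay in $H+\cH^+$.

Thus $H+T$ is equivalent to $\mathrm{diag}(u_a/\eta_a)$. Here $u_a$ equals $\eta_aT_{aa}$ plus a function of the other entries in the leading $a\times a$ block of the original $T$. So the $u_a$ are independent and uniformly distributed in the groups $1+F_{2\gamma_a+}$. By (N2), the signs $\chi(u_a)$ are independent and uniformly distributed.

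The group $1+\eta\cZ^+$ contains all diagonal matrices with $a$-th entry in $1+E_{\gamma_a+}$. By (N2), the equivalence class of $\mathrm{diag}(u_a/\eta_a)$ therefore depends only on the signs. We now give two ways to change the signs within a class.

(i) Let $m_a$ and $m_b$, with $b=a+1$, lie in one basin. Between them $\gamma$ rises and then falls, so $\gamma_a+\gamma_b+m_b-m_a\le2t$. By (N2) and (N3) there is a $z$ such that
\[
w=\eta_a\eta_b\Nm(z)\,u_b/u_a\quad\text{satisfies}\quad v(w)=2t,\quad\chi(1+w)=-1 .
\]
As an entry in position $(b,a)$, it has $2\,o(z)=2t-\gamma_a-\gamma_b+m_a+m_b\ge2m_b$. So $Z=z\mathbf e_{ba}\in\cZ^+$.

The element $1+\eta Z$ has determinant $1$. It adds $u_b\rho(Z)\in\cH^+$ to our diagonal matrix, and it multiplies the $a$-th diagonal entry by $1+w$. After diagonalizing again, $u_a$ and $u_b$ are replaced by $u_a(1+w)$ and $u_b(1+w)^{-1}$. Both signs have changed, and no others.

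(ii) Let $m_n$ lie in the basin containing $r$. In the same way $\gamma_n+r-m_n\le2t$. So $\tau\mathbf e_{nn}\in\cH_r$ whenever $\eta_n\tau\in F_{2t}$. By (N2) we can change the sign of $u_n$ alone.

By (i) and (ii), $H+T$ is equivalent to $H$ whenever the product of the signs is $1$ in each basin not containing $r$. This happens with probability $2^{-\beta}$, which proves the lemma. \qed

\section{Examples}\label{appB}

Throughout this appendix $q$ is even.

\subsection{Computation by the formula}
Let $L$ have an orthonormal basis, and put $\omega=\omega_2(\lfloor(n-1)/2\rfloor)$. For $(L,L)$ and $r=2N$, the profile is $\min(t,|x|,2N-x)$. The only valley is $0$, and it contributes $\omega$. Also $e=0$, and $\beta=1$ exactly when $N>t$. Hence
\[
\#\underline G'(A/\varpi^N)=\begin{cases}q^{Nn^2}\omega&(1\le N\le t),\\ 2q^{Nn^2}\omega&(N>t).\end{cases}
\]

For $(L,\pi^kL)$ with $k\ge1$ and $r=\infty$, the profile is $\min(t,k+|x-k|)$ and the pairing vanishes. There is one factor $2$ exactly when $k\le t$. It comes from a basin if $k<t$, and from case (O) if $k=t$. So the principal congruence subgroup of level $\pi^k$ has index
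\[
q^{kn(n-1)/2}\,\omega\quad(k\le t),\qquad 2\,q^{kn(n+1)/2-n\lceil(k+t)/2\rceil}\,\omega\quad(k>t).
\]

Next let $L$ have Gram matrix $\mathrm{diag}(1,\varpi^k)$ with $1\le k<N$. The profile is $\min(t,|x|,|x-2k|,2N-x)$. We obtain $\#\underline G'(A/\varpi^N)=2^\beta q^{4N+k}$, where $\beta$ is the number of true statements among $k>t$ and $N-k>t$.

\subsection{Direct computation}
Let $E=\mathbb Q_2(\sqrt2)$, so that $t=2$. The congruence $x^2-2y^2\equiv1$ has $2$, $4$ and $16$ solutions modulo $2$, $4$ and $8$. This agrees with the first formula for $n=1$. The limit $\beta_L=2$, found in \cite[Appendix B]{C2}, is first attained at $N=3$.

Let $E=\mathbb Q_2(\sqrt{-1})$, so that $t=1$, and let $N=2$. On $B/4B$ the norm takes the values $1$, $2$ and $0$ on $8$, $4$ and $4$ elements. For each of the Gram matrices $\mathrm{diag}(1,1)$ and $\mathrm{diag}(1,2)$, this leaves $64$ choices for the first column of an isometry and then $8$ for the second. The formulas above give $2\cdot2^8=512$ and $2^9=512$.

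\end{document}
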